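\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\Ex}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\title[Optimal Summability of Spherical Averages]{Optimal Summability of Spherical Averages for Fuchsian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spherical averages of an integrable function are almost surely exponentially summable, for every non-elementary hyperbolic group and every finite symmetric generating set. For Fuchsian groups we show that the exponential is optimal, and we determine exactly which moving averages of spherical averages satisfy the pointwise ergodic theorem in $L_1$.\\
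{\bf MSC classification: 20H10, 20F67, 37A30, 47A35}\\
{\bf Keywords: Ergodic theorem, Fuchsian group, strong summability}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strong summability for surface groups}

Consider the surface group
$$\Gamma=\langle a_1,b_1,\dots,a_h,b_h \mid [a_1,b_1]\cdots[a_h,b_h]\rangle,\qquad h\ge 2 .$$
Write $S(n)$ for the set of its elements of word length $n$, and put $K_n=\#S(n)$. An \emph{action} will always mean an action by measure-preserving maps $T_g$ of a standard probability space $(X,\nu)$. The spherical averages of $\varphi\in L_1(X,\nu)$ are
$$s_n\varphi=\frac1{K_n}\sum_{g\in S(n)}\varphi\circ T_g .$$
Bufetov and Series \cite{BS} proved that in an ergodic action the Ces\`aro means of $s_n\varphi$ converge almost surely to $\int\varphi\,d\nu$. We ask how large the deviations concealed by the Ces\`aro means can be, and how much averaging over the radius is really needed.

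Call a finite non-empty interval of $\NN=\{0,1,\dots\}$ a \emph{window}.

\begin{definition}
A Cantor family of depth $0$ is a single window. A Cantor family of depth $k+1$ is a union of two Cantor families of depth $k$ whose convex hulls $[m_0,n_0]$ and $[m_1,n_1]$ satisfy
$$m_1>n_0,\qquad m_1-n_0\ge (n_0-m_0)+(n_1-m_1).$$
The rank $\rk\J$ of a non-empty family $\J$ of windows is the supremum of the depths of the Cantor families contained in $\J$.
\end{definition}

For example, if $N\ge1$, the windows
\begin{equation}\label{eq:model}
[tN,(t+1)N],\qquad t=6\sum_{j<k}\epsilon_j4^j,\quad \epsilon_j\in\{0,1\},
\end{equation}
form a Cantor family of depth $k$ inside $[0,2\cdot4^kN)$, and they still do if each is replaced by a smaller window. The Ces\`aro windows $[0,N)$ have rank $0$. A Cantor family of depth $k\ge1$ with largest element $N$ has $2^{k-1}$ disjoint windows in $[N/2,N]$, so a lacunary sequence of single radii has finite rank. The family $\{[N-\ell_N,N]:N\ge1\}$ has finite rank if $\liminf \ell_N/N>0$ and infinite rank if $\ell_N=o(N)$.

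Let $\varphi^+$ be the conditional expectation of $\varphi$ on the sets invariant under all elements of even length. For the group above our results read as follows.

\begin{introthm}\label{thm:A}
\begin{enumerate}[(i)]
\item For every action of $\Gamma$, every $\varphi\in L_1(X,\nu)$ and every $A>0$,
$$\frac1N\sum_{n=0}^{N-1}\exp\bigl(A|s_{2n}\varphi-\varphi^+|\bigr)\to1\qquad\text{almost surely.}$$
\item Let $\Phi\ge0$ be non-decreasing, with $\limsup_{t\to\infty}t^{-1}\log\Phi(t)=\infty$. For some ergodic action and some $\varphi\in L_1$, the means $\frac1N\sum_{n<N}\Phi(|s_{2n}\varphi-\varphi^+|)$ are almost surely unbounded.
\item Let $\J$ be an infinite family of windows. The almost sure convergence
$$\frac1{|J|}\sum_{n\in J}s_{2n}\varphi\to\varphi^+\qquad(J\in\J,\ \max J\to\infty)$$
holds for all ergodic actions and all $\varphi\in L_1$ if and only if $\rk\J<\infty$.
\end{enumerate}
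\end{introthm}

The general statements are in Section~\ref{sec:final}. Theorem~\ref{thm:B} gives the convergence assertions, at all radii and with an explicit periodic limit, for every non-elementary word hyperbolic group and every finite symmetric generating set. Theorem~\ref{thm:C} gives the converses for every finitely generated non-elementary Fuchsian group, again with arbitrary generators.

For free groups, Ces\`aro convergence in $L_1$ is proved in \cite{NS}, and convergence of $s_{2n}\varphi$ is proved in \cite{NS} for $L_q$, $q>1$, and in \cite{Buf} for $L\log L$. Bufetov, Klimenko and Series \cite{BKS} extended the last result to Fuchsian groups with generators coming from a suitable fundamental domain with even corners. For general hyperbolic groups, almost sure Ces\`aro convergence was obtained for bounded functions in \cite{BKK} (see also \cite{PS}) and for $L\log L$ by Bowen and Nevo \cite{BN}. In the other direction, Tao \cite{Tao} showed that on a free group $s_{2n}\varphi$ can be almost surely unbounded for $\varphi\in L_1$. Parts (i) and (ii) of Theorem~\ref{thm:A} are analogues of theorems of Rodin \cite{Rod} and Karagulyan \cite{Kar} on Fourier series. The rank is a version for windows of the splitting number used by Bateman \cite{Bat} for directional maximal operators.

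\subsection{Summability for Markov operators}

A \emph{Markov operator} on a standard probability space $(Y,\mu)$ is a positive operator $P$ on $L_1$ which preserves integrals and fixes the constants. Its adjoint $P^*$ is again a Markov operator.

\begin{definition}
We say that $P$ has the maximal property with constant $C_0\ge1$ if, for $1<q\le2$ and $f\ge0$, both $\|\sup_nP^nf\|_q$ and $\|\sup_nP^{*n}f\|_q$ are at most $C_0(q-1)^{-1}\|f\|_q$.
\end{definition}

Put $\Psi(t)=(e^t-e)_+$. For a sequence $v=(v_n)_{n\ge0}$ and a family $\J$ of finite rank define
\begin{align*}
\|v\|_{\exp}&=\inf\Bigl\{t>0:\sum_{n\ge0}\frac{\Psi(|v_n|/t)}{n+1}\le1\Bigr\},\\
\|v\|_{\J}&=\frac1{1+\rk\J}\,\sup_{J\in\J}\frac1{|J|}\sum_{n\in J}|v_n| .
\end{align*}
We write $\|v\|_\bullet$ for either of these seminorms. Each is monotone in $|v|$, countably subadditive, and at most $\sup_n|v_n|$.

\begin{prop}\label{prop:op}
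Let $P$ have the maximal property. There are an integer $p\ge1$ and a constant $C$, depending only on $C_0$, with the following properties.
\begin{enumerate}[(i)]
\item If $f\in L_2$ is orthogonal to the functions fixed by $P^p$, then $P^nf\to0$ almost surely.
\item Let $f\in L_1$ and $k\ge0$. Put $v_n=P^{n-k}f$ for $n\ge k$ and $v_n=0$ for $n<k$. Then $\mu(\|v\|_\bullet>t)\le C\|f\|_1/t$ for all $t>0$.
\end{enumerate}
\end{prop}

Reversibility is not assumed, so the proposition can be applied to Cannon's coding of a hyperbolic group. Its proof begins with the filling scheme of Chacon and Ornstein \cite{CO}. A continuous relative of that scheme, partial balayage, is used by Spector and Stockdale \cite{SS} for the Euclidean heat maximal function. Our main additional tool is the contraction estimate in Lemma~\ref{lem:basic}(iii). The counterexamples combine the time delays of Ornstein \cite{Orn} and Tao \cite{Tao} with Scott's reflection construction \cite{Sco}.

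\section{Markov Operators with the Maximal Property}

This section proves Proposition~\ref{prop:op}. Here $C$ and $c$ denote positive constants which depend only on $C_0$ and may change from line to line.

\subsection{Periodicity}

\begin{proof}[Proof of Proposition~\ref{prop:op}(i)]
Let $(\xi_n)_{n\in\ZZ}$ be the stationary Markov chain with transition operator $P$. Let $\tau$ be the shift, so that $\xi_n\circ\tau=\xi_{n+1}$, and let $\mathcal T=\bigcap_k\sigma(\xi_n:n\le-k)$.

For $E\in\mathcal T$ the Markov property allows us to write $\PP(E\mid\xi_n,\ n\ge-k)=f_k(\xi_{-k})$. These functions tend to $\one_E$ in $L_2$, and $f_{k-j}=P^{*j}f_k$. Hence $P^{*j}f_k(\xi_{-k})\to\one_{\tau^jE}$ in $L_2$ for each $j\ge0$. With $m=\lfloor C_0^2\rfloor$, the maximal property gives
$$\PP(E\cup\tau E\cup\dots\cup\tau^mE)\le C_0^2\,\PP(E).$$
So these $m+1$ sets cannot be disjoint unless $E$ is null.

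Put $p=m!$. We claim that $\tau^p$ acts trivially on $\mathcal T$ modulo null sets. Otherwise some non-null $E\in\mathcal T$ is disjoint from $\tau^pE$. No non-null subset of $E$ is then invariant under $\tau^j$ for any $1\le j\le m$. Replacing $E$ by $E\setminus\tau^jE$ for $j=1,\dots,m$ in turn, we obtain a non-null set with $E,\dots,\tau^mE$ disjoint, a contradiction.

By reverse martingale convergence, $P^nf(\xi_{-n})$ converges in $L_2$ to a $\mathcal T$-measurable function. Composing with $\tau^n$ for $n\in p\NN$ shows that $P^{pn}f$ converges in $L_2$. By the mean ergodic theorem the limit is zero. Therefore
$$\Bigl\|\sup_{n\ge pk}|P^nf|\Bigr\|_2\le C_0\|P^{pk}f\|_2\to0 .\qedhere$$
\end{proof}

\subsection{Sources}

A \emph{source} is a sequence $u=(u_i)_{i\in\ZZ}$ of non-negative functions on $Y$ with $\sum_iu_i\le1$. Its \emph{mass} is $|u|=\sum_i\int u_i\,d\mu$. For $I\subset\ZZ$, the source $u^I$ is obtained by setting $u_i=0$ for $i\notin I$. We say that $u$ is supported in $I$ if $u=u^I$. Put
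$$V_nu=\sum_{i\le n}P^{n-i}u_i .$$

\begin{lemma}\label{lem:fill}
Let $f\in L_1$ be non-negative and let $k\ge0$. There are a source $u$ supported in $[k,\infty)$ and a set $\Omega$, with $\mu(\Omega)\le|u|\le\|f\|_1$, such that $P^{n-k}f=V_nu$ outside $\Omega$ for all $n\ge k$.
\end{lemma}

\begin{proof}
Put $f_k=f$ and, for $n\ge k$,
$$u_n=\min\Bigl(f_n,\,1-\sum_{i<n}u_i\Bigr),\qquad f_{n+1}=P(f_n-u_n).$$
By induction $P^{n-k}f=V_nu+(f_n-u_n)$. Integrating gives $|u|\le\|f\|_1$. The function $f_n-u_n$ vanishes outside $\Omega=\{\sum_iu_i=1\}$.
\end{proof}

By this lemma and homogeneity, Proposition~\ref{prop:op}(ii) follows once we show that every source $u$ supported in $\NN$ satisfies
\begin{equation}\label{eq:goal}
\mu\bigl(\|(V_nu)_{n\ge0}\|_\bullet>C\bigr)\le|u| .
\end{equation}

Set $\kappa=8C_0^2$, and define the \emph{excess} of a function $f\ge0$ by $\Ex(f)=\|(f-\kappa)_+\|_2$. We have $\Ex(f+f')\le\Ex(f)+\|f'\|_2$. Also $(Pf-\kappa)_+\le P(f-\kappa)_+$, so $\Ex(Pf)\le\Ex(f)$.

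\begin{lemma}\label{lem:basic}
Let $u$ be a source.
\begin{enumerate}[(i)]
\item $\|V_nu\|_2\le C_0|u|^{1/2}$, and $\mu(V_nu>t)\le e^{-t/(eC_0)}|u|$ for $t\ge2eC_0$.
\item If $u$ is supported in an interval $I$, then $\sum_{n\in I}V_nu\le|I|$.
\item If $u$ is supported in $[0,N]$ with $N\ge1$, and $n\ge2^rN$ with $r\in\NN$, then $\Ex(V_nu)\le2^{-r}\Ex(V_Nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Assertion (i):} For $f\ge0$ we have $\int fV_nu\le\int(\sum_iu_i)\sup_mP^{*m}f$. By duality, $\|V_nu\|_q\le C_0(q-1)|u|^{1/q}$ for $q\ge2$. Take $q=2$ for the first bound. For the second, use Chebyshev's inequality with $q=t/(eC_0)$.

\emph{Assertion (ii):} The sum is at most $\sum_{0\le m<|I|}P^m\sum_iu_i$.

\emph{Assertion (iii):} For $n\ge N$ we have $V_nu=P^{n-N}V_Nu$, so $\Ex(V_nu)$ is non-increasing in this range. By (ii), at any point of $Y$ at most $2N/\kappa$ of the integers $n\in[N,2N)$ satisfy $V_nu>\kappa$. Hence
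$$N\Ex(V_{2N}u)^2\le\sum_{N\le n<2N}\Ex(V_nu)^2\le\frac{2N}\kappa\Bigl\|\sup_mP^m(V_Nu-\kappa)_+\Bigr\|_2^2\le\frac N4\,\Ex(V_Nu)^2 .$$
Now iterate, replacing $N$ by $2N,4N,\dots$.
\end{proof}

\begin{lemma}\label{lem:lac}
Let $0=N_0<N_1<\cdots$ be integers with $N_{l+1}\ge2N_l$. For a source $u$ put $a_l=\Ex(V_{N_l}u^{[0,N_l)})$. Then $\sum_la_l^2\le4C_0^2|u|$.
\end{lemma}

\begin{proof}
Let $m_l$ be the mass of $u^{[N_l,N_{l+1})}$. We have $a_0=0$, and Lemma~\ref{lem:basic}(i) and (iii) give $a_{l+1}\le a_l/2+C_0m_l^{1/2}$. Iterate this inequality and take $\ell_2$-norms.
\end{proof}

\subsection{Exponential means}

\begin{proof}[Proof of \eqref{eq:goal} for $\|\cdot\|_{\exp}$]
Take $N_l=2^l-1$, and keep the notation $a_l$, $m_l$ of Lemma~\ref{lem:lac}. Let $t\ge2eC_0$ and $r=\lceil t\rceil$. For $N_l\le n<N_{l+1}$ put $j=\max(l-r,0)$ and write
$$V_nu=V_nu^{[0,N_j)}+V_nu^{[N_j,N_{l+1})} .$$
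The first term has excess at most $2^{-r}a_j$ by Lemma~\ref{lem:basic}(iii); it vanishes if $j=0$. Applying Lemma~\ref{lem:basic}(i) to the second term, we get
$$\mu(V_nu>\kappa+1+t)\le4^{-r}a_j^2+e^{-t/(eC_0)}(m_j+\dots+m_l).$$
The weights $1/(n+1)$ sum to at most $1$ over $[N_l,N_{l+1})$. So Lemma~\ref{lem:lac} gives
$$\sum_{n\ge0}\frac{\mu(V_nu>\kappa+1+t)}{n+1}\le\bigl(4^{1-r}C_0^2+(r+1)e^{-t/(eC_0)}\bigr)|u|\le Ce^{-ct}|u| .$$
Thus, for a sufficiently large constant $t_0$,
$$\int\sum_{n\ge0}\frac{\Psi(V_nu/t_0)}{n+1}\,d\mu=\int_1^\infty e^t\sum_{n\ge0}\frac{\mu(V_nu>t_0t)}{n+1}\,dt\le|u| .$$
Markov's inequality gives \eqref{eq:goal} with $C=t_0$.
\end{proof}

\subsection{Windows}

For sources $u$ and $h$ put
$$\B(u,h)=\sum_{i\le n}\int h_nP^{n-i}u_i\,d\mu,\qquad V_N^*h=\sum_{n\ge N}P^{*(n-N)}h_n .$$
If $u$ is supported in $(-\infty,N]$ and $h$ in $[N,\infty)$, then $\B(u,h)=\int V_Nu\cdot V_N^*h\,d\mu$. The form $\B$ is unchanged if we simultaneously reverse time, exchange $u$ with $h$, and exchange $P$ with $P^*$. In particular Lemma~\ref{lem:basic}(i) applies to $V_N^*h$. Note also that $\int V_N^*h\,d\mu\le|h|$.

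A \emph{dyadic interval} is a window of the form $[m2^j,(m+1)2^j)$. If $|I|\ge2$, its left and right halves are denoted by $I^-$ and $I^+$. We write $3I$ for the union of $I$ and the two adjacent intervals of $\ZZ$ of the same length.

\begin{lemma}\label{lem:chain}
Let $\mathcal C$ be a finite set of dyadic intervals of length at least $2$, totally ordered by inclusion. Then
$$\sum_{I\in\mathcal C}\B(u^{I^-},h^{I^+})\le C(|u|+|h|).$$
\end{lemma}

\begin{proof}
Translate time so that $0$ belongs to the smallest interval. By time reversal it suffices to treat those $I$ with $0\in I^-$. List them as $I_1\subset I_2\subset\cdots$, and put $N_l=\min I_l^+$. Then $1\le N_l\le|I_l^+|$ and $I_l\subset I_{l+1}^-$. So the intervals $I_l^+$ are disjoint and $N_{l+1}\ge2N_l$.

The terms $u_i$ with $i<0$ contribute at most
$$\B(u^{(-\infty,0)},h^{[0,\infty)})\le C_0^2|u|^{1/2}|h|^{1/2}.$$
With $a_l$ as in Lemma~\ref{lem:lac}, the remaining terms contribute
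\begin{align*}
\sum_l\int V_{N_l}u^{[0,N_l)}\cdot V^*_{N_l}h^{I_l^+}\,d\mu&\le\sum_l\bigl(\kappa|h^{I_l^+}|+C_0a_l|h^{I_l^+}|^{1/2}\bigr)\\
&\le\kappa|h|+2C_0^2|u|^{1/2}|h|^{1/2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} for $\|\cdot\|_\J$]
Let $k=\rk\J$. By monotone convergence it is enough to bound the maximum over a finite subfamily. Cover each of its windows $J$ by the one or two dyadic intervals $Q$ which meet it and satisfy $|J|\le|Q|<2|J|$. Then $J\subset3Q$, and the mean of a non-negative sequence over $J$ is at most four times its mean over one of these $Q$. Let $\mathcal D$ be the set of all the $Q$ so obtained, and work inside an interval $[0,2^j)$ containing them.

Define $\sigma(I)$ for dyadic $I$ as follows. If $I$ contains no member of $\mathcal D$, put $\sigma(I)=0$. Otherwise put $\sigma(I)=1$ if $|I|=1$, and for $|I|\ge2$ put
$$\sigma(I)=\begin{cases}\max(\sigma(I^-),\sigma(I^+))&\text{if }\sigma(I^-)\ne\sigma(I^+),\\ \sigma(I^-)+1&\text{if }\sigma(I^-)=\sigma(I^+).\end{cases}$$
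This function is monotone under inclusion. For $i\ge1$, an interval with $\sigma=i$ has at most one half with $\sigma=i$. So the intervals with $\sigma=i$ form chains whose largest members are disjoint.

We claim that if $\sigma(I)\ge4m+1$, then $3I$ contains a Cantor family of depth $m$ from $\J$. This is clear for $m=0$. For the inductive step, observe that an interval with $\sigma\ge i+1\ge2$ contains one whose two halves both have $\sigma\ge i$, namely a minimal subinterval with $\sigma\ge i+1$. Suppose $\sigma(I)\ge4m+5$, and apply this observation once. In the resulting left half apply it three more times, always keeping the left half. In the right half do the same, always keeping the right half. We obtain $I_0,I_1\subset I$ with $\sigma\ge4m+1$, separated by at least $(1+2+4)(|I_0|+|I_1|)$ integers. The Cantor families in $3I_0$ and $3I_1$ therefore combine to give one of depth $m+1$. This proves the claim, and shows that $\sigma\le4k+4$.

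Let $E$ be the set where the mean of $V_nu$ over some $Q\in\mathcal D$ exceeds $t$. Partition $E$ into sets $E_Q$ according to a choice of such a $Q$. Then $h_n=\sum_{Q\ni n}\one_{E_Q}/|Q|$ defines a source of mass $\mu(E)$, and
$$t\mu(E)\le\sum_{Q\in\mathcal D}\frac1{|Q|}\sum_{n\in Q}\ \sum_{0\le i\le n}\int_{E_Q}P^{n-i}u_i\,d\mu .$$
The terms with $i\in Q$ sum to at most $\mu(E)$, by Lemma~\ref{lem:basic}(ii). For any other term, the smallest dyadic interval $I$ containing $i$ and $Q$ has $i\in I^-$, $Q\subset I^+$ and $\sigma(I)\ge1$. So these terms sum to at most $\sum_{\sigma(I)\ge1}\B(u^{I^-},h^{I^+})$. Apply Lemma~\ref{lem:chain} to each chain, with $u$ and $h$ restricted to its largest member. This gives
$$t\mu(E)\le\mu(E)+C(4k+4)\bigl(|u|+\mu(E)\bigr).$$
If $t$ is a sufficiently large constant multiple of $k+1$, then $\mu(E)\le|u|$. This proves \eqref{eq:goal} and completes the proof of Proposition~\ref{prop:op}.
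\end{proof}

\section{Spheres in Hyperbolic and Fuchsian Groups}

From now on $\Gamma$ is a non-elementary word hyperbolic group with a finite symmetric generating set $\Gamma_0$. Every finitely generated non-elementary Fuchsian group is such a group. We define $S(n)$, $K_n$ and $s_n$ as before. We write $d(g,g')=|g^{-1}g'|$ for the word metric, $B(n)$ for the ball of radius $n$ about the identity, and
$$(g|g')_z=\tfrac12\bigl(d(z,g)+d(z,g')-d(g,g')\bigr).$$
The subscript is omitted when $z=\id$. Constants $C$ and $c$ now depend only on $(\Gamma,\Gamma_0)$. It is convenient to write actions on the right, $xg=T_g^{-1}x$. Since spheres are symmetric, $s_n\varphi(x)$ is the mean of $\varphi(xg)$ over $S(n)$, and $s_n$ is self-adjoint.

By Coornaert's theorem \cite{Coo} there is $\lambda>1$ with $c\lambda^n\le K_n\le\#B(n)\le C\lambda^n$. As $S(m+n)\subset S(m)S(n)$, it follows that
\begin{equation}\label{eq:submult}
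s_{m+n}\varphi\le Cs_ms_n\varphi\qquad(\varphi\ge0).
\end{equation}
It also follows that, for all $z,g\in\Gamma$, $\ell\in\NN$ and real $j$,
\begin{equation}\label{eq:shadow}
\#\{z':d(z,z')=\ell,\ (z'|g)_z\ge j\}\le C\lambda^{\ell-j}.
\end{equation}
Indeed, for $j\ge0$ a geodesic from $z$ to such a $z'$ passes within distance $C$ of the point at distance $\lfloor j\rfloor$ from $z$ on a fixed geodesic to $g$.

\subsection{The maximal inequality}

The following inequality is due to Bowen and Nevo \cite{BN}. Since we need the dependence on $q$, we give a finite version of their horospherical argument.

\begin{lemma}\label{lem:BN}
In every action, $\|\sup_ns_n\varphi\|_q\le C(q-1)^{-1}\|\varphi\|_q$ for $1<q\le2$ and $\varphi\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:shadow} there is an integer $j$ such that, for all $m$ and all $g_1,g_2\in\Gamma$, at least half of the elements $z\in S(m)$ satisfy $|zg_i|\ge m+|g_i|-2j$ for $i=1,2$. Fix $N$, and put
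$$Z=\{h:N-2j-1\le|h|\le N\},\qquad Z_n(h)=\{h'\in Z:d(h,h')\le2n\}.$$
If $h,h'\in Z$ and $Z_n(h')$ meets $Z_n(h)$, then hyperbolicity gives $(h|h')\ge N-n-C$. By \eqref{eq:shadow}, for given $h$ there are at most $C\lambda^n$ such $h'$. Hence the operator
$$\mathcal MF(h)=\max_{n\le N}\lambda^{-n}\sum_{h'\in Z_n(h)}|F(h')|$$
is bounded on $\ell_\infty(Z)$ and, by Vitali's covering argument, of weak type $(1,1)$, with constants independent of $N$. By interpolation its norm on $\ell_q(Z)$ is at most $C/(q-1)$.

Let $n\le N$ and $|g|\in\{2n-1,2n\}$. Write $g=g_1^{-1}g_2$ with $|g_i|\in\{n-1,n\}$. For at least half of the $z\in S(N-n)$, both $h=zg_1$ and $hg=zg_2$ lie in $Z$. So $hg\in Z_n(h)$ for at least $c\lambda^{-n}\#Z$ elements $h\in Z$. Writing $F_x(h)=\varphi(xh)$, we deduce that
$$\max_{m\le2N}s_m\varphi(x)\le\frac C{\#Z}\sum_{h\in Z}\mathcal MF_{xh^{-1}}(h).$$
By Jensen's inequality and the invariance of $\nu$, the integral of the $q$th power of the right side is at most
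$$\frac{C^q}{\#Z}\int\sum_{h\in Z}(\mathcal MF_x(h))^q\,d\nu(x)\le\Bigl(\frac C{q-1}\Bigr)^q\|\varphi\|_q^q .$$
Now let $N\to\infty$.
\end{proof}

\subsection{The coding}

\begin{prop}\label{prop:group}
There are an integer $p\ge1$ and a normal subgroup $\Gamma_1$ of finite index, depending only on $(\Gamma,\Gamma_0)$, such that the limits
$$\rho_n(\gamma)=\lim_{j\to\infty}\frac{\#(S(n+jp)\cap\gamma)}{K_{n+jp}},\qquad\gamma\in\Gamma/\Gamma_1,$$
exist and the following holds in every action. Let $\bar\varphi$ be the conditional expectation of $\varphi$ on the $\Gamma_1$-invariant sets, and put
\begin{equation}\label{eq:Pi}
\Pi_n\varphi=\sum_{\gamma\in\Gamma/\Gamma_1}\rho_n(\gamma)\,\bar\varphi\circ T_\gamma .
\end{equation}
\begin{enumerate}[(i)]
\item If $\varphi$ is bounded, then $s_n\varphi-\Pi_n\varphi\to0$ almost surely.
\item If $\varphi\in L_1$, then $\nu(\|(s_n\varphi)_{n\ge0}\|_\bullet>t)\le C\|\varphi\|_1/t$ for all $t>0$.
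\end{enumerate}
\end{prop}

\begin{proof}
By Cannon's theorem (see \cite{Can,CF}) there is a finite directed graph, with edges labelled by $\Gamma_0$ and with all vertices accessible from an initial vertex, such that multiplying labels maps the paths of length $n$ from the initial vertex bijectively onto $S(n)$. We write $\bar\alpha$ for the product of the labels of a path $\alpha$. By accessibility, the paths of length $n$ from any given vertex map injectively into $S(n)$.

Every strongly connected component therefore has spectral radius at most $\lambda$. Let $\V$ be the union of the components of spectral radius $\lambda$. As observed in \cite{CF}, no path joins two of these components, since otherwise $\sum K_nt^n$ would be at least $c(1-\lambda t)^{-2}$ as $t\uparrow1/\lambda$. The number of paths of length $n$ avoiding $\V$ is at most $C\lambda_1^n$ for some $\lambda_1<\lambda$.

The adjacency matrix of $\V$ has positive left and right $\lambda$-eigenvectors $(l_v)$ and $(r_v)$, which we normalise by $\sum l_vr_v=1$. Give $Y=X\times\V$ the measure $\mu=\nu\times(l_vr_v)$. As in \cite{Buf}, define a Markov operator by
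$$PF(x,v)=\frac1{\lambda r_v}\sum_{\epsilon\colon v\to v'}r_{v'}F(x\bar\epsilon,v'),$$
where $\epsilon$ runs over the edges from $v$ which stay in $\V$. Both $|P^nF|$ and $|P^{*n}F|$ are at most $Cs_n(\max_v|F(\cdot,v)|)$. By Lemma~\ref{lem:BN}, $P$ has the maximal property with a constant independent of the action. Let $p$ be given by Proposition~\ref{prop:op}.

A path from the initial vertex which meets $\V$ consists of a path $\alpha$ ending at the first visit to $\V$, a path inside $\V$, and a path $\beta$ starting at the last visit to $\V$. Let $v(\alpha)$ be the endpoint of $\alpha$. Put $F_\beta(x,v)=\varphi(x\bar\beta)/r_v$ if $\beta$ starts at $v$, and $F_\beta(x,v)=0$ otherwise. Reading negative powers of $P$ as zero, we have
\begin{equation}\label{eq:decomp}
\frac{K_n}{\lambda^n}s_n\varphi(x)=\sum_{\alpha,\beta}\frac{r_{v(\alpha)}}{\lambda^{|\alpha|+|\beta|}}\,P^{n-|\alpha|-|\beta|}F_\beta(x\bar\alpha,v(\alpha))+R_n(x).
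\end{equation}
The remainder comes from paths avoiding $\V$, so $\sum_n\|R_n\|_1\le C\|\varphi\|_1$. The numbers of paths $\alpha$ and $\beta$ of length $m$ are at most $C\lambda_1^m$.

\emph{Assertion (i):} By Proposition~\ref{prop:op}(i), each $P^nF_\beta$ converges almost surely along every residue class modulo $p$. By dominated convergence, so does the left side of \eqref{eq:decomp}. The case $\varphi=1$ shows that $K_n/\lambda^n$ has a positive limit along each class. Hence $s_n\varphi$ converges almost surely along each class.

For $v\in\V$ let $\Gamma_v$ be the subgroup generated by the products of labels along loops at $v$ of length divisible by $p$. By the Perron--Frobenius theorem, $\#(\Gamma_v\cap S(n))\ge c\lambda^n$ for infinitely many $n$. A subgroup $H$ of infinite index satisfies $\#(H\cap B(n))=o(\#B(n))$, by \cite[Theorem 4.3]{GMM}. So each $\Gamma_v$ has finite index. Let $\Gamma_1$ be a normal subgroup of finite index contained in all of them. The action on $\Gamma/\Gamma_1$ shows that the limits $\rho_n(\gamma)$ exist, and so $s_n\bar\varphi-\Pi_n\varphi\to0$.

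It remains to show that $s_n\varphi\to0$ when $\bar\varphi=0$. If $F\in L_2$ and $P^pF=F$, then the stationary chain satisfies $\EE|F(\xi_p)-F(\xi_0)|^2=0$. Consequently $F(\cdot,v)$ is $\Gamma_v$-invariant. Since $\bar\varphi=0$ and $\Gamma_1$ is normal, every $F_\beta$ is orthogonal to $F$. Now apply Proposition~\ref{prop:op}(i) and \eqref{eq:decomp}.

\emph{Assertion (ii):} We use a lemma of Stein and N.~Weiss \cite{SW}. Suppose that $G_i\ge0$ and $\nu(G_i>t)\le1/t$ for all $t$, and that $c_i>0$ and $\sum c_i(1+|\log c_i|)<\infty$. Then $\nu(\sum c_iG_i>t)=O(1/t)$, with a constant depending only on $(c_i)$.

Take the seminorm in $n$ of \eqref{eq:decomp}. Proposition~\ref{prop:op}(ii) applies to each term, and the coefficients $\lambda^{-|\alpha|-|\beta|}$ satisfy the hypothesis of the lemma. The seminorm of the remainder is at most the integrable function $\sum_n|R_n|$.
\end{proof}

\subsection{Mirrors}

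In this subsection and the next, $\Gamma$ is Fuchsian. We construct a periodic packing of large balls, together with a family of cuts which avoid the balls but are crossed at a definite rate by most geodesics leaving them.

Let $W$ be the group generated by the reflections in the sides of a right-angled hyperbolic pentagon if $\Gamma$ is cocompact, and of an ideal triangle otherwise. In the first case $\Gamma$ and $W$ are both virtually closed surface groups of genus at least $2$. In the second both are virtually non-abelian free groups. So they have isomorphic subgroups of finite index, which we identify and call $\Gamma'$. Fix a left $\Gamma'$-equivariant map $\theta\colon\Gamma\to W$ with $\theta(\id)=\id$. It is a quasi-isometry, and we fix a quasi-inverse $\bar\theta$.

We use the following standard facts about the Cayley graph of the right-angled Coxeter group $W$; see \cite{Dav,Hag}. The edges $\{w,ws\}$ with a given reflection $wsw^{-1}$ form a \emph{wall}, which divides $W$ into two convex half-spaces. A geodesic crosses exactly the walls which separate its endpoints, once each. Any three vertices have a \emph{median}, which lies on a geodesic between each two of them.

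\begin{lemma}\label{lem:mirror}
For every $L\in\NN$ there are a subgroup $\Lambda\le\Gamma'$ and a $\Lambda$-invariant set of walls, called mirrors, with the following properties. Here $\delta(z,z')$ is the number of mirrors separating $\theta(z)$ from $\theta(z')$, and the constants do not depend on $L$.
\begin{enumerate}[(i)]
\item The balls $aB(L)$, $a\in\Lambda$, are disjoint, and $c\lambda^L\le[\Gamma:\Lambda]\le C\lambda^L$.
\item $\delta\le Cd$, and $\delta(z,z')=0$ for $z,z'\in B(L)$.
\item If $m\ge C$, at least half of the points $z\in S(L+m)$ satisfy $\delta(\id,z)\ge cm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $U=\theta(B(L))\cup\bar\theta^{-1}(B(L))$ is quasiconvex in $W$, uniformly in $L$. Let $D$ be the intersection of the half-spaces containing $U$. We first check that $D$ lies within distance $C$ of $U$; compare \cite{Hag}.

Let $w\in D$ and let $u\in U$ be a nearest point. If a wall separates $u$ from $w$, then some $u'\in U$ lies on the same side as $w$, and so does the median $o$ of $u,u',w$. By quasiconvexity $o$ is within $C$ of $U$. Since $o$ lies on a geodesic from $w$ to its nearest point $u$, it is within $C$ of $u$. So there are boundedly many such walls, as required. It follows that $\#D\le C\lambda^L$ and
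\begin{equation}\label{eq:D}
|\bar\theta(w)|\le L+C\quad(w\in D),\qquad|\bar\theta(w)|>L\quad(w\notin D).
\end{equation}

We now reflect $D$ in its sides, following \cite{Sco}. Let a generator $s$ of $W$ act on $D$ by sending $w$ to $ws$ if $ws\in D$, and fixing $w$ otherwise. By convexity, $D$ meets any square of the Cayley graph in the empty set, a vertex, an edge or the whole square. So commuting generators act by commuting involutions, and we obtain a right action of $W$. Each $w\in D$ sends $\id$ to $w$. If $W_D$ is the stabiliser of $\id$, the \emph{tiles} $gD$, $g\in W_D$, therefore partition $W$.

Declare a wall to be a mirror if its reflection lies in $W_D$. This is the case for the wall of any edge leaving $D$. So an edge belongs to a mirror exactly when it joins different tiles. Put $\Lambda=\Gamma'\cap W_D$. Then $[\Gamma':\Lambda]\le\#D$, and $\theta(aB(L))\subset aD$ for $a\in\Lambda$. This gives (i) and (ii).

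For (iii), let $z\in S(L+m)$, with $m$ so large that $\theta(z)\notin D$. A geodesic from $\id$ to $\theta(z)$ enters new tiles at vertices $w_1,\dots,w_r$, where $r=\delta(\id,z)\ge1$. Put $z_i=\bar\theta(w_i)$ for $i\le r$, and put $w_{r+1}=\theta(z)$, $z_{r+1}=z$ and $\ell_i=d(z_i,z_{i+1})$. By \eqref{eq:D} we have $L<|z_1|\le L+C$. Stability of quasi-geodesics gives $|z_{i+1}|\ge|z_i|+\ell_i-C$. Hence $\sum\ell_i\le m+Cr$.

Let $gD$ be the tile containing $w_i$, and put $x=\bar\theta(g^{-1}w_i)$ and $x'=\bar\theta(g^{-1}w_{i+1})$. The vertex $w_i$ has a neighbour outside $gD$, while $w_{i+1}$ is within distance $1$ of $gD$. By \eqref{eq:D}, $|x|\ge L-C$ and $|x'|\le L+C$, so
$$(\id|x')_x\ge\tfrac12d(x,x')-C .$$
The quasi-isometry $\bar\theta\circ g\circ\theta$ has constants independent of $g$, and so distorts Gromov products by at most a fixed affine function. It takes $\id,x,x'$ to within $C$ of $\bar\theta(g),z_i,z_{i+1}$. Thus
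$$(\bar\theta(g)|z_{i+1})_{z_i}\ge c_1\ell_i-C$$
for a constant $c_1\in(0,1)$. Given $z_i$, there are boundedly many possibilities for $w_i$, hence for $g$. By \eqref{eq:shadow}, given $z_i$ and $\ell_i$ there are at most $C\lambda^{(1-c_1)\ell_i}$ possibilities for $z_{i+1}$.

The number of $z\in S(L+m)$ with $\delta(\id,z)=r$ is therefore at most
\begin{align*}
C\lambda^L\sum_{\ell_1+\dots+\ell_r\le m+Cr}\ \prod_{i=1}^rC\lambda^{(1-c_1)\ell_i}
&\le C\lambda^{L+(1-c_1/2)(m+Cr)}\Bigl(C\sum_{\ell\ge0}\lambda^{-c_1\ell/2}\Bigr)^r\\
&\le C_1^r\,\lambda^{L+m-c_1m/2}
\end{align*}
for a constant $C_1$. If $c$ is small and $m$ is large, the sum of these bounds over $1\le r\le cm$ is less than $K_{L+m}/2$.
\end{proof}

\subsection{Time delays}

We place mass inside each ball, at a depth chosen so that it reaches the boundary at a prescribed radius. The prescribed radii vary randomly from ball to ball. They do so in such a way that every level of a Cantor family makes a definite contribution to the same average.

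\begin{prop}\label{prop:lower}
Let $\J$ be a Cantor family of depth $k\ge C$, and for each $J\in\J$ let $\pi^J$ be a probability vector on $J$. There are an action of $\Gamma$ and a function $\varphi\ge0$ with $\|\varphi\|_1\le C$ such that
$$\nu\Bigl(\max_{J\in\J}\sum_n\pi_n^Js_n\varphi\ge ck\Bigr)\ge c .$$
\end{prop}

\begin{proof}
Index the windows from left to right as $J_y$, $y\in\{0,1\}^k$, in lexicographic order. Write $\pi^y$ for the corresponding vectors and put $t_y=\min J_y$. A \emph{node} is a binary word $w$ of length less than $k$, and $y\succ w$ means that $y$ begins with $w$. Let $M_w\ge1$ be the diameter of $\bigcup_{y\succ w}J_y$. By the definition of a Cantor family, $M_w$ at least halves from each node to its children, and
\begin{equation}\label{eq:gap}
M_w/2\le n-t_{y'}\le M_w\qquad(y'\succ w0,\ y\succ w1,\ n\in J_y).
\end{equation}
Apply Lemma~\ref{lem:mirror} with $L=\max_yt_y$.

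\emph{The action.} Take independent random elements $\eta_w$ and $\eta_{w,H}$ of $\ZZ/2\ZZ$, indexed by nodes $w$ and mirrors $H$. Here $\eta_w$ is uniform and $\PP(\eta_{w,H}=1)=(1-e^{-1/M_w})/2$. For $z\in\Gamma$ let $\beta_w(z)$ be the sum of $\eta_w$ and of those $\eta_{w,H}$ for which $H$ separates $\id$ from $\theta(z)$.

The fields $\beta_w$ are independent. Each $\beta_w(z)$ is uniform and independent of the $\eta_{w,H}$, so the law of $\beta=(\beta_w)$ is $\Lambda$-invariant. Moreover,
$$\PP(\beta_w(z)\ne\beta_w(z'))=\tfrac12\bigl(1-e^{-\delta(z,z')/M_w}\bigr).$$
Define $y(z)\in\{0,1\}^k$ recursively: if $y(z)$ begins with the node $w$, its next letter is $\beta_w(z)$. Then $y(z)$ is uniformly distributed, and it is constant on each ball $aB(L)$, $a\in\Lambda$. Write $t(a)=t_{y(a)}$.

Let $X$ be the space of pairs $(\beta,z)$, $z\in\Gamma$, modulo the diagonal left action of $\Lambda$. Let $\nu$ be the law of $(\beta,z)$ when $z$ is an independent uniformly chosen coset representative. The group $\Gamma$ acts on the right on $z$, preserving $\nu$. We regard functions on $X$ as $\Lambda$-equivariant random functions of $z$. For an equivariant $G\ge0$ we have
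\begin{equation}\label{eq:unfold}
\int\sum_{a\in\Lambda}G(a,z)\,d\nu=\frac1{[\Gamma:\Lambda]}\sum_{z\in\Gamma}\EE\,G(\id,z).
\end{equation}

\emph{The function.} Put
$$\varphi(z)=\sum_{a\in\Lambda}\lambda^{t(a)}\one\{d(a,z)=L-t(a)\}.$$
By \eqref{eq:unfold} and Lemma~\ref{lem:mirror}(i), $\|\varphi\|_1\le C$. For each node $w$ put
$$F_w(z)=\sum_{a\in\Lambda}\sum_n\pi^{y(z)}_n\lambda^{t(a)-n}\,\one\{y(a)\succ w0,\ y(z)\succ w1,\ d(a,z)=L+n-t(a)\}.$$
For a non-zero term, take the point at distance $L-t(a)$ from $a$ on a geodesic to $z$. It lies at distance $n$ from $z$, and $\varphi$ equals $\lambda^{t(a)}$ there. Different $a$ give different points, since the balls are disjoint. Also $a$ and $z$ determine $w$. Hence
\begin{equation}\label{eq:below}
\sum_n\pi_n^{y(z)}s_n\varphi(z)\ge cF(z),\qquad\text{where }F=\sum_wF_w .
\end{equation}

\emph{The first moment.} Let $w$ have length $i\le k-C$, so that $M_w\ge2^{k-i-1}$ is large. Take $y'$, $y$, $n$ as in \eqref{eq:gap} and put $m=n-t_{y'}$. By Lemma~\ref{lem:mirror}(ii) and (iii), for at least half of the points $z\in S(L+m)$ the number $\delta=\delta(\id,z)$ lies between $cM_w$ and $CM_w$.

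For such a $z$, the event $\{y(\id)=y',\ y(z)=y\}$ prescribes a common value of $\beta_v(\id)$ and $\beta_v(z)$ for each of the $i$ proper prefixes $v$ of $w$. It prescribes $\beta_w(\id)=0$ and $\beta_w(z)=1$. Finally, it prescribes one value for each of $2(k-i-1)$ further fields. Its probability is thus
$$\Bigl(\prod_v\frac{1+e^{-\delta/M_v}}4\Bigr)\frac{1-e^{-\delta/M_w}}4\,4^{-(k-i-1)}\ge c\,2^{-i}4^{-(k-i-1)},$$
because $\sum_v\delta/M_v\le C$. There are $4^{k-i-1}$ pairs $(y',y)$, and $\lambda^{-m}K_{L+m}\ge c[\Gamma:\Lambda]$. So \eqref{eq:unfold} gives $\int F_w\,d\nu\ge c2^{-i}$. Summing over these nodes, we get $\int F\,d\nu\ge ck$.

\emph{The second moment.} Let $w$ be any node, of length $i$. Put $E_y=\{y(z)=y\}\subset X$ and $\tau=\max_{y'\succ w0}t_{y'}$. For a non-zero term of $F_w(z)$, now take the point at distance $L$ from $a$ on a geodesic to $z$. It lies in $E_{y(a)}$, at distance $n-t(a)$ from $z$, and again different $a$ give different points. Using \eqref{eq:submult}, we obtain
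$$F_w\le C\sup_{n\ge\tau}\sum_{y'\succ w0}s_{n-t_{y'}}\one_{E_{y'}}\le C\sup_ms_m\Bigl(\sum_{y'\succ w0}s_{\tau-t_{y'}}\one_{E_{y'}}\Bigr).$$
Apply Lemma~\ref{lem:BN} with $q=2$ to the supremum. Apply its dual form, as in the proof of Lemma~\ref{lem:basic}(i), to the inner sum. This gives
$$\|F_w\|_2^2\le C\sum_{y'\succ w0}\nu(E_{y'})\le C2^{-i}.$$
The functions $F_w$ with $w$ of a given length have disjoint supports, so their sum has $L_2$-norm at most $C$. Hence $\|F\|_2\le Ck$. The Paley--Zygmund inequality and \eqref{eq:below} finish the proof.
\end{proof}

\subsection{The Summability Theorems}\label{sec:final}

Recall the $p$-periodic sequence of operators $\Pi_n$ from \eqref{eq:Pi}, and put
$$\Delta_n=|s_n\varphi-\Pi_n\varphi| .$$
If $\Gamma_1$ acts ergodically, for instance if the action is weakly mixing, then $\Pi_n\varphi=\int\varphi\,d\nu$ for all $n$.

\begin{introthm}\label{thm:B}
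Let $\Gamma$ be a non-elementary word hyperbolic group with any finite symmetric generating set. For every action and every $\varphi\in L_1(X,\nu)$ we have $\|\Delta_n\|_1\to0$, and the following hold.
\begin{enumerate}[(i)]
\item Almost surely, for all $A>0$ and $\varepsilon>0$,
$$\sum_{n:\ \Delta_n>\varepsilon}\frac{e^{A\Delta_n}}{n+1}<\infty\qquad\text{and}\qquad\frac1N\sum_{n=0}^{N-1}e^{A\Delta_n}\to1 .$$
\item If $\J$ is an infinite family of windows of finite rank, then almost surely
$$\frac1{|J|}\sum_{n\in J}\Delta_n\to0\qquad(J\in\J,\ \max J\to\infty).$$
\end{enumerate}
\end{introthm}

\begin{proof}
Norm convergence follows from Proposition~\ref{prop:group}(i) by density. For either seminorm put
$$\omega(\varphi)=\lim_{N\to\infty}\|(\Delta_n\one_{n\ge N})_{n\ge0}\|_\bullet .$$
This function on $X$ is subadditive in $\varphi$, and it vanishes almost surely for bounded $\varphi$. By Proposition~\ref{prop:group}(ii) and the periodicity of $\Pi_n$, it satisfies $\nu(\omega(\varphi)>t)\le C\|\varphi\|_1/t$. By density, $\omega(\varphi)=0$ almost surely for every $\varphi\in L_1$.

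For $\|\cdot\|_{\exp}$ this shows that almost surely $\sum_n\Psi(\Delta_n/t)/(n+1)<\infty$ for all $t>0$. If $t\le\min(\varepsilon/2,1/A)$ and $\Delta_n>\varepsilon$, then $\Psi(\Delta_n/t)\ge e^{A\Delta_n}/2$. So the series in (i) converges. By Kronecker's lemma the means in (i) have upper limit at most $e^{A\varepsilon}$, and $\varepsilon$ is arbitrary.

For $\|\cdot\|_\J$ we obtain (ii), since the weight which $J$ gives to any fixed radius tends to zero as $\max J\to\infty$.
\end{proof}

\begin{introthm}\label{thm:C}
Let $\Gamma$ be a finitely generated non-elementary Fuchsian group with any finite symmetric generating set.
\begin{enumerate}[(i)]
\item Let $\Phi\ge0$ be non-decreasing, with $\limsup_{t\to\infty}t^{-1}\log\Phi(t)=\infty$. There are an ergodic action and $\varphi\in L_1$ for which $\frac1N\sum_{n<N}\Phi(\Delta_{2n})$, and hence $\frac1N\sum_{n<N}\Phi(\Delta_n)$, is almost surely unbounded.
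\item Let $\J$ have infinite rank, and for each $J\in\J$ let $\pi^J$ be a probability vector on $J$. There are an ergodic action and a non-negative $\varphi\in L_1$ with $\sup_{J\in\J}\sum_n\pi^J_ns_n\varphi=\infty$ almost surely.
\item Let $\J$ have finite rank. The best weak type $(1,1)$ constant, over all actions, of the operator $\sup_{J\in\J}|J|^{-1}\sum_{n\in J}s_n|\varphi|$ lies between $c(1+\rk\J)$ and $C(1+\rk\J)$.
\end{enumerate}
\end{introthm}

\begin{proof}
Part (iii) follows from Propositions~\ref{prop:group}(ii) and~\ref{prop:lower}, using a constant function when the rank is small.

For the other parts, take Cantor families $\J_i$ of depths $k_i\ge C$, and let $(X_i,\nu_i,\varphi_i)$ be given by Proposition~\ref{prop:lower}. On the product of these actions put $\varphi=\sum_i2^{-i}\varphi_i\in L_1$. By independence and the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:io}
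\max_{J\in\J_i}\sum_n\pi_n^Js_n\varphi\ge c2^{-i}k_i\qquad\text{for infinitely many }i.
\end{equation}
Pass to an ergodic component in which $\varphi$ is integrable and \eqref{eq:io} holds almost surely. Choosing $\J_i\subset\J$ with $k_i\ge4^i$ proves (ii).

For (i), choose large numbers $t_i\to\infty$ with $\log\Phi(t_i)\ge4^it_i$. Put $k_i=\lceil2^{i+1}t_i/c\rceil$, with $c$ as in \eqref{eq:io}. Let $\J_i$ consist of the singletons $\{t\}$, with $t$ as in \eqref{eq:model} and $k=k_i$. Then almost surely, for infinitely many $i$, some $n<4^{k_i}$ has $s_{2n}\varphi\ge2t_i$. As $\sup_n\Pi_n\varphi$ is finite, $\Delta_{2n}\ge t_i$ once $i$ is large. The mean with $N=4^{k_i}$ is then at least $4^{-k_i}\Phi(t_i)$, which tends to infinity.
\end{proof}

Together the two theorems also settle the case of N\"orlund means with decreasing weights.

\begin{cor}\label{cor:nor}
Let $q_0\ge q_1\ge\dots>0$ and $Q_N=q_0+\dots+q_N$. Suppose that
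\begin{equation}\label{eq:nor}
\liminf_{N\to\infty}Q_{aN}/Q_N>1\qquad\text{for some integer }a\ge2 .
\end{equation}
Then, in the setting of Theorem~\ref{thm:B}, almost surely
$$\frac1{Q_N}\sum_{n=0}^Nq_{N-n}\,s_n\varphi\to\frac1p\sum_{n=0}^{p-1}\Pi_n\varphi .$$
If \eqref{eq:nor} fails and $\Gamma$ is Fuchsian, these means are almost surely unbounded for some ergodic action and some $\varphi\in L_1$.
\end{cor}

\begin{proof}
Iterating \eqref{eq:nor} gives $Q_n/Q_N=O\bigl(((n+1)/(N+1))^\alpha\bigr)$ for $n\le N$ and some $\alpha\in(0,1)$. Also $q_n\le Q_n/(n+1)$. By H\"older's inequality with an exponent $r>1/\alpha$, the weighted mean of $\Delta_n$ is $O\bigl((N^{-1}\sum_{n\le N}\Delta_n^r)^{1/r}\bigr)$. This tends to zero by Theorem~\ref{thm:B}(i). Since $Q_N\to\infty$, summation by parts shows that the weighted means of the periodic sequence $\Pi_n\varphi$ tend to its average.

If \eqref{eq:nor} fails, then for each $a$ there is $N\ge1$ with $Q_{aN}\le2Q_N$. For $N\le M\le aN$, the $M$th mean gives at least half of its weight to $[M-N,M]$. By \eqref{eq:model}, the family of all these windows has infinite rank, and Theorem~\ref{thm:C}(ii) applies.
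\end{proof}

Condition \eqref{eq:nor} holds for the Ces\`aro means of any order in $(0,1]$, and fails for the harmonic means $q_n=1/(n+1)$.

\begin{remark}{\rm
For the generating sets and ergodic actions treated in \cite{BS}, the theorem of that paper identifies the limit in Corollary~\ref{cor:nor} as $\int\varphi\,d\nu$. For arbitrary generators the finite quotient in \eqref{eq:Pi} cannot be dispensed with. Generate the free group of rank two by all reduced words of length one or two. For $n\ge1$, three quarters of the elements of $S(n)$ then have even reduced length. So in the two-point action given by parity the limit is not the space average.

The converse statements are proved here only for Fuchsian groups, and we do not obtain a criterion for arbitrary summation matrices.}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For a surface group with its standard generators, the main theorem of \cite{BKS} gives $s_{2n}\varphi\to\varphi^+$ almost surely for bounded $\varphi$. Hence $\Pi_{2n}\varphi=\varphi^+$ for bounded $\varphi$, and by continuity for all $\varphi\in L_1$. Parts (i) and (ii) now follow from Theorems~\ref{thm:B}(i) and~\ref{thm:C}(i). Replacing each window $[m,n]$ by $[2m,2n]$ does not change the rank. So (iii) follows from Theorems~\ref{thm:B}(ii) and~\ref{thm:C}(ii), the latter with $\pi^J$ uniform on the even radii.
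\end{proof}

\end{document}
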